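\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[all]{xy}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title[A short proof for $\Bbbk$-split bimodules]
{A short proof of the characterisation\\ of $\Bbbk$-split bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazorchuk, Miemietz and Zhang proved that a finite dimensional bimodule whose
tensor functor takes only projective values is $\Bbbk$-split. We give a short
proof of their theorem, by lifting the projection of the bimodule onto its top.
As an application, we show that it suffices to check projectivity of one value
of the functor, namely the value at the dual of this top.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

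Functors which turn all modules into projective modules occur naturally in the
representation theory of finitary $2$-categories, a subject developed in \cite{MM}
and its sequels. The $1$-morphisms in the apex of a simple transitive
$2$-representation act by such functors after abelianisation, see
\cite[Theorem~2]{KMMZ} and \cite[Proposition~2]{MMZ}. Mazorchuk, Miemietz and Zhang
determined the corresponding bimodules in \cite[Theorem~1]{MMZ}: they are the direct
sums of tensor products, over the ground field, of a projective left module and a
right module. Related criteria for a bimodule to be projective go back to Auslander
and Reiten \cite{AR}.

The purpose of this note is to simplify the proof of \cite[Theorem~1]{MMZ}.
Let $Q$ be an $A$-$B$-bimodule whose tensor functor takes only projective values,
and let $R$ be the radical of $A$. The main step in \cite[Subsection~2.3]{MMZ} is to
show that $Q\to Q/RQ$ splits over $B$. For this, the hypothesis is first translated
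into a splitting property of $\Hom_A(Q,{}_-)$. This functor is applied to the dual
of the sequence $0\to R\to A\to A/R\to 0$, the three resulting terms are computed, and
the outcome is dualised back. The splitting then induces a surjection $\hat{Q}\to Q$
from a bimodule $\hat{Q}$ of the desired form, and a dimension count finishes the proof.

We construct the isomorphism in the opposite direction, which makes the splitting
step unnecessary. By adjunction, the hypothesis says that bimodule maps
\emph{out of} $Q$ can be lifted, as long as the lifting takes place in the left
factor of a tensor product over the ground field. One such lift of the projection
$Q\to Q/RQ$ is the required isomorphism $Q\to\hat{Q}$. The argument is a bimodule
version of the textbook proof that a projective module is determined by its top.

The bimodule $\hat{Q}$, the use of Nakayama's lemma, and the formal arguments in
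Subsections~\ref{s2.2} and \ref{s2.4} are essentially those of \cite{MMZ}.
Our contribution is the lifting argument in Subsection~\ref{s2.3}.
No result of the cited papers is used: we need only tensor-hom adjunction,
projective covers of simple modules, and the lemmas of Schur and Nakayama.

Section~\ref{s2} contains the theorem and its complete proof. In Section~\ref{s3}
we read off from the proof that the hypothesis can be tested on a single module.

\section{Characterisation of $\Bbbk$-split bimodules}\label{s2}

\subsection{Main Theorem}\label{s2.1}

Let $\Bbbk$ be an algebraically closed field. All algebras, modules and bimodules
are finite dimensional over $\Bbbk$, and ${}^*$ stands for the $\Bbbk$-dual.
We write $A$-mod for the category of left $A$-modules and mod-$B$ for that of
right $B$-modules.

The following is \cite[Theorem~1]{MMZ}. There the algebras are assumed to be basic,
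which we do not need.

\begin{theorem}\label{thm1}
For algebras $A$ and $B$ and an $A$-$B$-bimodule $Q$, these three properties are
equivalent.
\begin{enumerate}[$($a$)$]
\item\label{ca} The $A$-module $Q\otimes_B M$ is projective, for every
$M\in B\text{-}\mathrm{mod}$.
\item\label{cb} Applying $\Hom_A(Q,{}_-)$ to a short exact sequence in
$A\text{-}\mathrm{mod}$ always yields a split short exact sequence in
$B\text{-}\mathrm{mod}$.
\item\label{cc} As a bimodule, $Q$ is isomorphic to a direct summand of a finite
direct sum of bimodules $A\otimes_{\Bbbk}K$ with $K\in\mathrm{mod}\text{-}B$.
\end{enumerate}
\end{theorem}

As in \cite{MMZ}, we say that $Q$ is \emph{$\Bbbk$-split} if it has
property~\eqref{cc}.

\subsection{Equivalence \eqref{ca}$\Leftrightarrow$\eqref{cb}}\label{s2.2}

The functor $\mathrm{G}:=\Hom_A(Q,{}_-)$ is left exact. Hence \eqref{cb} says that
$\mathrm{G}(g)$ is a split epimorphism, for every epimorphism $g:Y\to Z$ in $A$-mod.
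Now $\mathrm{G}(g)$ is a split epimorphism if and only if $\Hom_B(M,\mathrm{G}(g))$
is surjective for all $M\in B$-mod (for the ``if'' part, lift the identity of
$M=\mathrm{G}(Z)$). Adjunction identifies the latter map with
$\Hom_A(Q\otimes_BM,g)$, and surjectivity of this map for all $M$ and $g$ is
precisely \eqref{ca}.

\subsection{Implication \eqref{ca}$\Rightarrow$\eqref{cc}}\label{s2.3}

For $X\in A$-mod and $K\in\mathrm{mod}$-$B$, the canonical bimodule isomorphism
$X\otimes_{\Bbbk}K\cong\Hom_{\Bbbk}(K^*,X)$ and adjunction give
\begin{equation}\label{eq1}
\Hom_{A\text{-}B}(Q,X\otimes_{\Bbbk}K)\cong\Hom_A(Q\otimes_BK^*,X),
\end{equation}
naturally in $X$. By \eqref{ca}, the right hand side is exact in $X$.
Hence so is the left hand side.

Let $R$ be the radical of $A$, let $L_1,\dots,L_n$ be the simple $A$-modules up to
isomorphism, and let $P_i\to L_i$ be projective covers. The bimodule $Q/RQ$ is
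semi-simple over $A$, and $\mathrm{End}_A(L_i)=\Bbbk$ by Schur's lemma. Its isotypic
decomposition therefore reads
\begin{displaymath}
Q/RQ\cong\bigoplus_{i=1}^n L_i\otimes_{\Bbbk}K_i,\qquad
K_i:=\Hom_A(L_i,Q/RQ)\in\mathrm{mod}\text{-}B.
\end{displaymath}
This is an isomorphism of bimodules, being given by evaluation.

By the exactness of \eqref{eq1} for $K=K_i$, each component
$Q\to L_i\otimes_{\Bbbk}K_i$ of the projection $p:Q\to Q/RQ$ lifts to a bimodule map
$Q\to P_i\otimes_{\Bbbk}K_i$. Together, these lifts form a bimodule map $f$ with
$\pi f=p$, where $\pi$ is induced by the covers $P_i\to L_i$:
\begin{displaymath}
\xymatrix{
&&\hat{Q}:=\bigoplus_i P_i\otimes_{\Bbbk}K_i\ar@{->>}[d]^{\pi}\\
Q\ar@{->>}[rr]_-{p}\ar@{-->}[urr]^-{f}&&\bigoplus_i L_i\otimes_{\Bbbk}K_i.
}
\end{displaymath}
Since $p$ is onto and $\ker\pi=R\hat{Q}$, Nakayama's lemma shows that $f$ is onto.
Since $\hat{Q}$ is projective over $A$, we get $Q=\ker f\oplus C$, for some
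$A$-submodule $C$. But $\ker f\subset\ker p=RQ$, so Nakayama's lemma gives $C=Q$,
that is, $\ker f=0$. Thus $f$ is an isomorphism of bimodules. Each $P_i$ is a direct
summand of ${}_AA$, so \eqref{cc} holds.

\subsection{Implication \eqref{cc}$\Rightarrow$\eqref{ca}}\label{s2.4}

The $A$-module $(A\otimes_{\Bbbk}K)\otimes_BM\cong A\otimes_{\Bbbk}(K\otimes_BM)$ is
free, and property~\eqref{ca} is inherited by finite direct sums and by direct
summands. Theorem~\ref{thm1} is proved. \qed

\section{Application: testing on one module}\label{s3}

\subsection{The test module}\label{s3.1}

We keep the notation of Subsection~\ref{s2.3}.

\begin{corollary}\label{cor2}
An $A$-$B$-bimodule $Q$ is $\Bbbk$-split if and only if the $A$-module
$Q\otimes_B(Q/RQ)^*$ is projective. In this case
$Q\cong\bigoplus_i P_i\otimes_{\Bbbk}\Hom_A(L_i,Q/RQ)$.
\end{corollary}

\begin{proof}
The condition is necessary by Subsection~\ref{s2.4}. Conversely, each $K_i^*$ is a
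direct summand of the left $B$-module $(Q/RQ)^*$, so the condition makes all
$Q\otimes_BK_i^*$ projective. These are the only instances of \eqref{ca} needed in
Subsection~\ref{s2.3}, and hence $Q\cong\hat{Q}$.
\end{proof}

\subsection{An example}\label{s3.2}

The test module in Corollary~\ref{cor2} cannot be replaced by the simple and the
projective $B$-modules. Take $A=\Bbbk[x]/(x^2)$, $B=\Bbbk[y]/(y^3)$ and
$Q=A[y]/(y^2-xy)$. This is an $A$-$B$-bimodule because $y^3=x^2y=0$ in $Q$.
Both $Q\otimes_BB\cong A^{\oplus 2}$ and $Q\otimes_B\Bbbk\cong A$ are free over $A$.
However, $(Q/RQ)^*\cong B/(y^2)$, and
\begin{displaymath}
Q\otimes_BB/(y^2)\cong\Bbbk[x,y]/(x^2,y^2,xy)
\end{displaymath}
has dimension $3$. It is not projective over the $2$-dimensional local algebra $A$,
so $Q$ is not $\Bbbk$-split.

\begin{thebibliography}{KMMZ}

\bibitem[AR]{AR} M.~Auslander, I.~Reiten. On a theorem of E.~Green on the dual of the
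transpose. In: Representations of finite-dimensional algebras (Tsukuba, 1990),
CMS Conf. Proc. {\bf 11}, Amer. Math. Soc., Providence, RI, 1991, 53--65.

\bibitem[KMMZ]{KMMZ} T.~Kildetoft, M.~Mackaay, V.~Mazorchuk, J.~Zimmermann. Simple
transitive $2$-representations of small quotients of Soergel bimodules.
Trans. Amer. Math. Soc. {\bf 371} (2019), 5551--5590.

\bibitem[MM]{MM} V.~Mazorchuk, V.~Miemietz. Cell $2$-representations of finitary
$2$-categories. Compositio Math. {\bf 147} (2011), 1519--1545.

\bibitem[MMZ]{MMZ} V.~Mazorchuk, V.~Miemietz, X.~Zhang. Characterisation and
applications of $\Bbbk$-split bimodules. Math. Scand. {\bf 124} (2019), 161--178.
Our numbering and our description of the proof follow arXiv:1701.03025.

\end{thebibliography}

\end{document}
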